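\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Span}{\mathrm{span}}

\title{Delegation, No-Regret Learning, and the Necessity of\\ Zero-Sum Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-player zero-sum game with a unique equilibrium, every no-regret learning process finds that equilibrium on average, and an intermediary that cannot punish is unable to change how often a player uses each action. We determine all finite games with this property. The coarse correlated equilibria (CCE) of a game share the same marginals if and only if, up to strategic equivalence, the game is a network of two-player zero-sum games with a unique equilibrium on some product set of actions, and satisfies a welfare inequality outside that set. Pairwise zero-sum structure, long known to be sufficient for learning mixed equilibria, is thus also necessary. We further show that zero-sum networks are the only games in which CCE marginals are Nash equilibria whatever the players' action costs. Among anonymous contests, only round robins are collusion-proof for all costs.
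\end{abstract}

\section{Introduction}

Suppose that the players of a game hand their decisions to a common platform, or to learning algorithms that become correlated through their shared history. An analyst who expects Nash play may then be wrong about the actions themselves: how often a seller charges a high price, or how hard a contestant works. If the intermediary cannot punish those who opt out, the outcomes it can sustain are the coarse correlated equilibria (CCE). The same set describes the long-run outcomes of no-regret learning.

\citet{SW} characterize the games with a single CCE. A pure profile is the unique CCE exactly when the game is strategically equivalent to what they call an enforcement game. Any other unique CCE has just two players mixing, over two actions each. This notion of uniqueness leaves out the best-known case in which learning works. Rock--paper--scissors has a continuum of CCE, yet in all of them each player uses each action one third of the time. The classical convergence theorems for zero-sum games are statements about such marginal frequencies. We therefore ask:
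\begin{quote}
\emph{In which games do all CCE prescribe the same behavior to each player? Equivalently, in which games do the action frequencies converge under every no-regret learning process?}
\end{quote}

Two sufficient conditions are known. One is the enforcement condition. The other is that the game be a \emph{zero-sum polymatrix game} with a unique equilibrium. In such a game every pair of players plays a zero-sum game, and each player uses one action in all her matches \citep{CD,CCDP}. Our main result, Theorem~\ref{th:main}, shows that these two conditions, combined, account for all examples. A finite game has unique CCE marginals if and only if it is strategically equivalent to a game that is zero-sum polymatrix, with a unique equilibrium, on a product set of actions, and in which any profile outside this set lowers total payoff below what the players can guarantee. When the set is a single profile, this is the theorem of \citet{SW}. When it is the whole game, it is a converse to the convergence theorem for zero-sum polymatrix games.

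The polymatrix structure is a conclusion of the theorem. We start from arbitrary payoffs and any number of players, and assume only that learning converges in the one game at hand. It follows that no player's incentives can involve a joint effect of two opponents on the equilibrium support. The theorem also imposes a parity restriction. For example, there is no game in which no-regret learning always converges to an equilibrium where exactly three players mix, over two actions each.

Our second result concerns a designer who fixes the rules but does not know what each action costs the player who takes it. The marginals of every CCE form a Nash equilibrium for all costs if and only if the whole game is strategically equivalent to a zero-sum polymatrix game (Theorem~\ref{th:costs}). This result makes no uniqueness assumption and extends to arbitrary action sets.

Finally, we turn to contests. \citet{SW} prove that a strict equilibrium of a two-player contest is its only CCE, whatever the costs, and leave contests with more players for future work. We show that an anonymous $n$-player contest has this property if and only if it is a round robin of two-player contests (Theorem~\ref{th:contest}). Such a contest never gives one contestant more than $2/n$ of the prize, but it can still extract the full value of the prize in effort.

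\paragraph{Roadmap.} Related work is discussed next. Section~\ref{sec:model} defines the solution concepts and links them to learning. Section~\ref{sec:main} proves the main characterization. Section~\ref{sec:costs} treats unknown costs and contests. Section~\ref{sec:ext} marks the limits of the results.

\paragraph{Related literature.}
CCE go back to \citet{Hannan} and \citet{MV}. Time averages of no-regret play approach equilibrium in two-player zero-sum games \citep[see][]{FS}. \citet{DP} and \citet{CD} extend this to zero-sum polymatrix games, and \citet{CCDP} show that in these games the marginals of any CCE form a Nash equilibrium. This property is often called equilibrium collapse. It has been studied in Markov games \citep{KP} and used to explain the performance of self-play \citep{MW}. \citet{AB} study the marginals of Bayesian CCE in auctions. We are not aware of an earlier converse to the polymatrix theorem.

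The closest results on necessity are those of \citet{SW}, for pure equilibria, and of \citet{MV}, for two players. The latter characterize strategically zero-sum games as those whose completely mixed equilibria cannot be improved by coarse correlation. With more players, linear programming duality yields only the identity that defines \emph{harmonic games} \citep{CMOP,APSV,LMPPP}. Harmonic games can have interactions of any order, and their CCE marginals need not be unique. Our main step is to pass from harmonic games to polymatrix games.

The duality part of our proof follows \citet{HS}, \citet{Myerson}, \citet{Viossat}, and \citet[Lemma~B.1]{SW}. The new ingredients are a dimension count and Lemma~\ref{lm:rigid}. Counting arguments appear in a different role in \citet{RSY}, who ask when a Nash equilibrium is an extreme correlated equilibrium. \citet{DHP} study the dimension of the correlated equilibrium polytope of generic games. Our results need no genericity, which matters because zero-sum structure is not generic.

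\section{Games and Solutions}\label{sec:model}

A game $G=(A,u)$ has players $N=\{1,\dots,n\}$ with $n\ge2$, action sets $A_i$ with $|A_i|\ge2$, and utilities $u_i\colon A\to\R$, where $A=\prod_iA_i$. Action sets are finite unless we say otherwise. Utilities extend to distributions by taking expectations, and a mixed profile $\sigma=(\sigma_i)_{i\in N}$ is identified with the product distribution.

The \textbf{regret} of player $i$ for an action $b\in A_i$ at the profile $a$ is
\[
r_{i,b}(a)=u_i(b,a_{-i})-u_i(a).
\]
A distribution $\mu\in\Delta(A)$ is a \textbf{CCE} if $\E_\mu[r_{i,b}]\le0$ for all $i$ and $b$. We say that $G$ has \textbf{unique marginals} if the profile of marginals $(\mu_1,\dots,\mu_n)$ is the same for all CCE $\mu$. Nash equilibria exist and are CCE, so this common profile is then the only Nash equilibrium.

A path of play $a^1,a^2,\dots$ has \textbf{no regret} if $\limsup_T\frac1T\sum_{t\le T}r_{i,b}(a^t)\le0$ for all $i$ and $b$. No-regret algorithms generate such paths almost surely. Conversely, every such path is generated by some no-regret algorithms: each player follows the path until someone leaves it and then switches to a standard algorithm, as in \citet{MP}. The next lemma is proved in Appendix~\ref{app:learning}.

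\begin{lemma}\label{lm:learning}
The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has unique marginals.
\item[(b)] Along every no-regret path, each player's empirical action frequencies converge.
\item[(c)] $G$ has an isolated Nash equilibrium, and along every no-regret path the profile of empirical frequencies approaches the set of Nash equilibria.
\end{enumerate}
\end{lemma}

Games $(A,u)$ and $(A,v)$ are \textbf{strategically equivalent} if $v_i(a)=\gamma_i\big(u_i(a)+\beta_i(a_{-i})\big)$ for some weights $\gamma_i>0$ and functions $\beta_i$. Such games have the same CCE and the same Nash equilibria. A game $(A,v)$ is a \textbf{zero-sum polymatrix game} if
\[
v_i(a)=\sum_{j\ne i}w_{ij}(a_i,a_j),\qquad\text{where}\qquad w_{ij}(a_i,a_j)+w_{ji}(a_j,a_i)=0 .
\]

\begin{lemma}[\citealp{CCDP}]\label{lm:collapse}
In a zero-sum polymatrix game, the marginals of every CCE form a Nash equilibrium.
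\end{lemma}
\begin{proof}
Let $\tau$ be the profile of marginals of a CCE $\mu$. The payoff from a fixed action depends only on the opponents' marginals, so $v_i(\mu)\ge\max_b v_i(b,\tau_{-i})\ge v_i(\tau)$. The left and right sides both sum to zero over $i$. Hence all these inequalities are equalities.
\end{proof}

\section{Unique Marginals of Coarse Correlated Equilibria}\label{sec:main}

Consider three players, each of whom chooses rock, paper, or scissors and uses this choice against both opponents. Uniform play guarantees zero and is the only Nash equilibrium. By Lemma~\ref{lm:collapse}, the game has unique marginals.

Now give the players additional actions. Let the new payoffs be arbitrary, subject to two requirements: uniform play of the original actions still guarantees zero, and total payoff is negative whenever a new action is used. No CCE can use a new action, since some player would fall below her guarantee. So the enlarged game also has unique marginals, although it need be neither zero-sum nor polymatrix. The following definition abstracts this construction.

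\begin{definition}\label{def:zse}
A game $(A,v)$ is a \emph{zero-sum enforcement game} if there is a mixed profile $\sigma$, with support $S=\prod_iS_i$, such that:
\begin{enumerate}
\item[(i)] $v_i(\sigma_i,a_{-i})\ge0$ for all $i$ and $a_{-i}$;
\item[(ii)] $\sum_iv_i(a)<0$ for all $a\notin S$;
\item[(iii)] the restriction to $S$ is a zero-sum polymatrix game whose only Nash equilibrium is $\sigma$.
\end{enumerate}
\end{definition}

If $S$ is a single profile, these are the enforcement games of \citet{SW}.

\begin{lemma}\label{lm:suff}
Every CCE of a zero-sum enforcement game has marginals $\sigma$.
\end{lemma}
\begin{proof}
By (i), a CCE $\mu$ gives each player at least zero. Total payoff is zero on $S$ and negative elsewhere, so $\mu$ is supported on $S$. It is then a CCE of the restricted game, and Lemma~\ref{lm:collapse} and (iii) give the claim.
\end{proof}

Up to strategic equivalence, there are no other examples.

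\begin{theorem}\label{th:main}
A finite game has unique marginals if and only if it is strategically equivalent to a zero-sum enforcement game.
\end{theorem}

By Lemma~\ref{lm:learning}, the theorem describes exactly the games in which all no-regret learning converges. Taking $S=A$ gives the converse to Lemma~\ref{lm:collapse} announced in the introduction.

\begin{corollary}
Suppose that $G$ has an isolated, completely mixed Nash equilibrium. The marginals of every CCE form a Nash equilibrium if and only if $G$ is strategically equivalent to a zero-sum polymatrix game.
\end{corollary}

The idea behind necessity is as follows. Marginals can be pinned down only by the players' indifference conditions, and there are just enough of these, with none to spare. Suppose that the incentives of player $i$ depend on a joint effect of players $j$ and $k$. The intermediary can then shift marginals and restore $i$'s indifference by correlating $j$ with $k$. This fails only if the correlation is blocked by the requirement that no player's payoff fall. We will show that this requirement cannot block all such correlations.

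\paragraph{Interactions of different orders.}
Fix a mixed profile $\sigma$ with support $S$ such that each player $i$ is indifferent among the actions in $S_i$ against $\sigma_{-i}$. Give the functions on $S$ the inner product $\langle f,h\rangle=\E_\sigma[fh]$, and let $\E_j$ be the operator that averages over $a_j\sim\sigma_j$. Every function has the orthogonal decomposition \citep{Hoeffding}
\[
f=\sum_{T\subseteq N}f^T,\qquad f^T=\prod_{j\in T}(1-\E_j)\prod_{j\notin T}\E_j\,f .
\]
The component $f^T$ depends only on the actions of the players in $T$. Its \emph{order} is $|T|$. Let $Pf=\sum_jf^{\{j\}}$ be the first-order part of $f$. The range $F$ of the projection $P$ is spanned by the mean-zero functions of a single player's action, so $\dim F=\sum_j(|S_j|-1)$.

For $i\in N$ and $b\in S_i$, define functions on $S$ by
\[
g_i(a)=u_i(a)-u_i(\sigma_i,a_{-i}),\qquad d_{i,b}(a)=g_i(b,a_{-i}),
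\]
and let $\mathcal G=\Span\{g_1,\dots,g_n\}$. We record three facts.
\begin{itemize}
\item We have $g_i^T=0$ if $i\notin T$, and $g_i^{\{i\}}=0$ by indifference. So all components of $g_i$ have order at least two, and $P\mathcal G=\{0\}$.
\item We have $d_{i,b}^T=0$ if $i\in T$, and $d_{i,b}^T=g_i^{T\cup\{i\}}(b,\cdot)$ if $i\notin T$. In particular, $d_{i,b}$ has mean zero.
\item We have $r_{i,b}=d_{i,b}-g_i$ on $S$, and $\sum_{b\in S_i}\sigma_i(b)\,d_{i,b}=0$.
\end{itemize}

\begin{lemma}\label{lm:rigid}
Suppose that
\begin{align}
&\textstyle\sum_i\gamma_ig_i=0\quad\text{for some weights }\gamma_i>0,\label{eq:H}\\
&d_{i,b}-Pd_{i,b}\in\mathcal G\quad\text{for all $i$ and $b\in S_i$}.\label{eq:R}
\end{align}
Then $(\gamma_ig_i)_{i\in N}$ is a zero-sum polymatrix game on $S$.
\end{lemma}
\begin{proof}
Rescaling utilities preserves \eqref{eq:R}, so assume $\gamma_i=1$. Then \eqref{eq:H} says that $\sum_{l\in T}g_l^T=0$ for every $T$. In particular, $g_j^{\{j,k\}}=-g_k^{\{j,k\}}$. Call $j$ and $k$ \emph{linked} if this function is nonzero. It suffices to show that all components of order at least three vanish.

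Suppose that $g_i^T\ne0$ with $|T|\ge3$, and choose $b$ with $g_i^T(b,\cdot)\ne0$. By \eqref{eq:R}, there are numbers $\lambda_l$ with $d_{i,b}-Pd_{i,b}=\sum_l\lambda_lg_l$. Comparing components gives
\begin{align}
\sum_{l\in T\setminus\{i\}}\lambda_l\,g_l^{T\setminus\{i\}}&=g_i^T(b,\cdot)\ne0,\label{eq:down}\\
\sum_{l\in U}\lambda_l\,g_l^{U}&=0\qquad\text{for every $U$ containing $i$}.\label{eq:free}
\end{align}
By \eqref{eq:down}, some player has a nonzero component of order $|T|-1$. Repeating this step, we may assume that $T=\{i,j,k\}$.

Equation \eqref{eq:down} now reads $(\lambda_j-\lambda_k)\,g_j^{\{j,k\}}\ne0$. Thus $\lambda_j\ne\lambda_k$, and $j$ and $k$ are linked. The second conclusion applies to each member of $T$: if her component on $T$ is nonzero, then the other two members are linked.

Since $g_i^T+g_j^T+g_k^T=0$, a second component is nonzero, say $g_j^T$. Then $i$ and $k$ are linked, and \eqref{eq:free} with $U=\{i,k\}$ gives $\lambda_i=\lambda_k$. There are two cases.
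\begin{itemize}
\item If $g_k^T\ne0$, then $i$ and $j$ are linked, and \eqref{eq:free} with $U=\{i,j\}$ gives $\lambda_i=\lambda_j$.
\item If $g_k^T=0$, then $g_j^T=-g_i^T$, and \eqref{eq:free} with $U=T$ gives $(\lambda_i-\lambda_j)g_i^T=0$. Again $\lambda_i=\lambda_j$.
\end{itemize}
In both cases $\lambda_j=\lambda_k$, a contradiction.
\end{proof}

We also use the theorem of \citet{Tucker} on strict complementarity. For every real matrix $R$, there are vectors $x\ge0$ and $y\ge0$ with $Rx\le0$ and $R^\top y\ge0$ such that all coordinates of $x+R^\top y$ and of $y-Rx$ are positive.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency follows from Lemma~\ref{lm:suff}. For necessity, suppose that all CCE of $G$ have marginals $\sigma$, and let $S$ be the support of $\sigma$. Then $\sigma$ is the unique Nash equilibrium, and every CCE is supported on $S$.

\emph{Step 1: multipliers.} Apply Tucker's theorem to the matrix with entries $R_{(i,b),a}=r_{i,b}(a)$, and write $\Psi=R^\top y=\sum_{i,b}y_{i,b}r_{i,b}\ge0$. Every CCE $\mu$ has $\E_\mu[\Psi]\le0$, so $\Psi$ vanishes on its support. Taking $\mu=\sigma$ shows that $\Psi=0$ on $S$, and hence $x>0$ on $S$. Normalize $x$ to a CCE $\mu^\circ$. Its support is exactly $S$, so strict complementarity gives
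\begin{equation}\label{eq:strict}
\Psi=0\text{ on }S,\qquad\Psi>0\text{ outside }S,\qquad \E_{\mu^\circ}[r_{i,b}]<0\text{ whenever }y_{i,b}=0.
\end{equation}

\emph{Step 2: the multipliers are proportional to $\sigma$.} Let $\gamma_i=\sum_by_{i,b}$ and $I=\{i:\gamma_i>0\}$. For $i\in I$, define $\tau_i(b)=y_{i,b}/\gamma_i$. Then
\[
\Psi(a)=\sum_{i\in I}\gamma_i\big(u_i(\tau_i,a_{-i})-u_i(a)\big).
\]
Let the players outside $I$ play a Nash equilibrium of the game they face when the players in $I$ use $\tau_i$. This defines a full profile $\tau$. For $i\in I$ and $b\in A_i$, average $\Psi\ge0$ under $(b,\tau_{-i})$. The terms of all players other than $i$ vanish, leaving $u_i(\tau)\ge u_i(b,\tau_{-i})$. So $\tau$ is a Nash equilibrium, and $\tau=\sigma$. Thus $y_{i,b}>0$ exactly when $i\in I$ and $b\in S_i$.

\emph{Step 3: counting dimensions.} Let $W$ be the span of the functions $r_{i,b}$ on $S$ with $i\in I$ and $b\in S_i$. Suppose that $\delta\colon S\to\R$ is orthogonal to $W$ and to the constants. For small $\varepsilon>0$, consider
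\[
\mu(a)=\mu^\circ(a)+\varepsilon\,\delta(a)\sigma(a),\qquad a\in S .
\]
This is a probability distribution. The constraints with $y_{i,b}>0$ are unaffected by the perturbation, and the others are slack at $\mu^\circ$. So $\mu$ is a CCE and has the same marginals as $\mu^\circ$. This means that $\delta$ is orthogonal to $F$. Hence $F$ lies in the sum of $W$ and the constants. All elements of $F$ and $W$ have mean zero, so
\begin{equation}\label{eq:span}
F\subseteq W\subseteq D+\mathcal G,\qquad\text{where}\qquad D=\Span\{d_{i,b}:i\in I,\ b\in S_i\}.
\end{equation}
Applying $P$ gives $PD=F$. On the other hand, the relations $\sum_b\sigma_i(b)d_{i,b}=0$ imply
\[
\dim D\le\sum_{i\in I}(|S_i|-1)\le\sum_{i\in N}(|S_i|-1)=\dim F .
\]
Both inequalities are therefore equalities, and $P$ is injective on $D$.

In particular, a player $i\notin I$ would have $S_i=\{b\}$ for some $b$. But then $r_{i,b}=0$ on $S$, and \eqref{eq:strict} would force $y_{i,b}>0$. So $I=N$, and $\Psi=0$ on $S$ is condition~\eqref{eq:H}.

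Now take $d\in D$. By \eqref{eq:span}, we can write $Pd=d'+g$ with $d'\in D$ and $g\in\mathcal G$. Applying $P$ gives $Pd=Pd'$, so $d=d'$ by injectivity. Thus $d-Pd=-g\in\mathcal G$, which is condition~\eqref{eq:R}.

\emph{Step 4: the equivalent game.} Define $v_i(a)=\gamma_i\big(u_i(a)-u_i(\sigma_i,a_{-i})\big)$ on all of $A$. This game is strategically equivalent to $G$. Condition (i) of Definition~\ref{def:zse} holds with equality. Condition (ii) holds because $\sum_iv_i=-\Psi$. By Lemma~\ref{lm:rigid}, the restriction to $S$ is a zero-sum polymatrix game.

Finally, let $\rho$ be any Nash equilibrium of the restriction. The constraints for actions $b\notin S_i$ are slack at $\mu^\circ$, so $(1-\varepsilon)\mu^\circ+\varepsilon\rho$ is a CCE of $G$ for small $\varepsilon>0$. Its marginals must equal $\sigma$, so $\rho=\sigma$. This proves (iii).
\end{proof}

The proof identifies the transformation. To apply the theorem, one only needs to examine the utilities $\gamma_i\big(u_i(a)-u_i(\sigma_i,a_{-i})\big)$ at the equilibrium $\sigma$.

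It also describes payoffs. Every CCE $\mu$ of a game with unique marginals satisfies $u_i(\mu)=u_i(\sigma_i,\mu_{-i})$, because the corresponding constraints have positive multipliers. This is the Nash payoff if $n=2$, or if $u_i$ is itself a sum of pairwise terms on $S$. Otherwise, correlation can affect a player only through terms that she cannot influence.

Uniqueness of marginals permits much more randomization than uniqueness of the joint distribution. Theorem~\ref{th:main} tells us exactly how much.

\begin{corollary}\label{cor:support}
Let $\sigma$ be a mixed profile, and let $m_i=|\supp\,\sigma_i|-1$. There is a game in which all CCE have marginals $\sigma$ if and only if $\sum_jm_j$ is even and $m_i\le\frac12\sum_jm_j$ for every $i$.
\end{corollary}

The proof is in Appendix~\ref{app:support}. The parity condition arises because a nondegenerate skew-symmetric form has even dimension.

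\section{Unknown Costs and Contests}\label{sec:costs}

A designer often controls the rewards in an interaction without knowing what the actions cost the players. Given cost functions $c_i\colon A_i\to\R$, let $G_c$ be the game with utilities $u_i(a)-c_i(a_i)$. Say that a game \textbf{collapses} if the marginals of each of its CCE form a Nash equilibrium. We ask which games collapse regardless of costs.

Costs do not affect whether a game is strategically equivalent to a zero-sum polymatrix game. Indeed, adding $\big(h_i(a_i)-h_j(a_j)\big)/(n-1)$ to each $w_{ij}$ preserves the zero-sum property. It changes the utility of player $i$ by $h_i(a_i)$ plus a function of the other players' actions.

\begin{theorem}\label{th:costs}
For a finite game $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is strategically equivalent to a zero-sum polymatrix game.
\item[(b)] $G_c$ collapses for every $c$.
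\item[(c)] $G_c$ collapses for every $c$ in a neighborhood of some $c^\circ$ such that $G_{c^\circ}$ has a completely mixed Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lm:collapse} and the preceding observation show that (a) implies (b). To see that (b) implies (c), take any completely mixed $\sigma$ and set $c_i^\circ(b)=u_i(b,\sigma_{-i})$.

Assume (c). Replacing $G$ by $G_{c^\circ}$, we may suppose that $c^\circ=0$ and that $\sigma$ is a completely mixed equilibrium of $G$. We use the notation of Section~\ref{sec:main} with $S=A$, and we replace $u_i$ by the strategically equivalent $g_i$. Let $Z$ be the space of functions with no components of order zero or one. It contains $\mathcal G$ and all the functions $d_{i,b}-Pd_{i,b}$.

Take $\delta\in Z$ with $\langle\delta,g_i\rangle\ge0$ for all $i$. For small $\varepsilon>0$, put
\[
\mu(a)=\big(1+\varepsilon\delta(a)\big)\sigma(a),\qquad c_i(b)=\varepsilon\langle\delta,d_{i,b}\rangle .
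\]
Then $\mu$ has marginals $\sigma$, and $c_i$ has mean zero under $\sigma_i$. In $G_c$, player $i$ receives $\varepsilon\langle\delta,g_i\rangle\ge0$ under $\mu$ and receives exactly zero from any fixed action. So $\mu$ is a CCE of $G_c$, and (c) implies that $\sigma$ is a Nash equilibrium of $G_c$.

Against $\sigma_{-i}$, action $b$ yields $-c_i(b)$. Hence $c_i$ is constant, and therefore zero. Moreover, if $\langle\delta,g_i\rangle>0$, then $\mu$ remains a CCE after a small nonconstant change in $c_i$, while $\sigma$ ceases to be an equilibrium. This contradicts (c). We have shown that, for $\delta\in Z$,
\begin{equation}\label{eq:implication}
\langle\delta,g_i\rangle\ge0\ \text{ for all }i
\quad\Longrightarrow\quad
\langle\delta,g_i\rangle=0\ \text{ and }\ \langle\delta,d_{i,b}\rangle=0\ \text{ for all }i,b .
\end{equation}

Stiemke's lemma states that either some $\delta$ makes all the numbers $\langle\delta,g_i\rangle$ nonnegative and one of them positive, or a strictly positive combination of the $g_i$ is zero. So \eqref{eq:implication} gives \eqref{eq:H}. It also shows that $d_{i,b}-Pd_{i,b}$ is orthogonal to every $\delta\in Z$ that is orthogonal to $\mathcal G$, which gives \eqref{eq:R}. Lemma~\ref{lm:rigid} now yields (a).
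\end{proof}

\paragraph{Continua of actions.}
Theorem~\ref{th:costs} carries over to arbitrary action sets through their finite subsets. A finite subgame restricts each player to finitely many actions, as prohibitive costs would.

\begin{proposition}\label{pr:infinite}
A game with arbitrary action sets is strategically equivalent to a zero-sum polymatrix game if and only if each of its finite subgames collapses for all costs.
\end{proposition}
\begin{proof}
Only the ``if'' part needs proof. Fix a profile $e$. For $i\ne j$ and actions $z$ of the remaining players, let
\[
C_{ij}(a_i,a_j;z)=u_i(a_i,a_j,z)-u_i(a_i,e_j,z)-u_i(e_i,a_j,z)+u_i(e_i,e_j,z).
\]
By Theorem~\ref{th:costs}, applied to finite subgames, $C_{ij}$ does not depend on $z$. Changing the opponents' actions one at a time then gives
\begin{equation}\label{eq:telescope}
u_i(a)=u_i(e_i,a_{-i})+\big[u_i(a_i,e_{-i})-u_i(e)\big]+\sum_{j\ne i}C_{ij}(a_i,a_j).
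\end{equation}
The first term is irrelevant under strategic equivalence, and the second acts as a cost. It remains to find positive weights that satisfy all the equations $\gamma_iC_{ij}(a_i,a_j)+\gamma_jC_{ji}(a_j,a_i)=0$. These are linear equations in $\gamma\in\R^n$, so finitely many of them imply the rest. Theorem~\ref{th:costs}, applied to a finite subgame containing $e$ and the actions in those equations, supplies a positive solution.
\end{proof}

\paragraph{Contests.}
Let $n$ contestants choose efforts from a Borel set $X\subseteq\R$. Contestant $i$ receives the share $p_i(a)\ge0$ of a prize, where the $p_i$ are measurable and $\sum_ip_i=1$. The contest is \emph{anonymous} if $p_i(a)=p(a_i;a_{-i})$ for a function $p$ that is symmetric in the opponents' efforts. Utilities are $p_i(a)-c_i(a_i)$, with bounded measurable costs. Different valuations of the prize can be absorbed into the costs.

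A contest is a \textbf{round robin} if
\[
p_i(a)=\frac{2}{n(n-1)}\sum_{j\ne i}q(a_i,a_j),\qquad\text{where}\qquad q\ge0\quad\text{and}\quad q(x,y)+q(y,x)=1 .
\]
That is, the prize is divided equally among all pairs of contestants, and each pair contests its part.

\begin{theorem}\label{th:contest}
For an anonymous contest, the following are equivalent:
\begin{enumerate}
\item[(a)] The contest is a round robin.
\item[(b)] For all costs, any strict Nash equilibrium is the unique CCE.
\item[(c)] For all costs, there is at most one strict Nash equilibrium.
\end{enumerate}
If shares are strictly increasing in own effort, it is enough to consider nondecreasing costs in (b) and (c).
\end{theorem}

The proof is in Appendix~\ref{app:contest}. That (a) implies (b) extends the two-player argument of \citet[Proposition~4.1]{SW}; the link between networks of bilateral conflicts and zero-sum networks is also used by \citet{EV}. The main content is the converse.

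A round robin has $p_i\le2/n$. So with three or more contestants, a rule that can award nearly the whole prize to one of them fails (b) for some costs. This includes the Tullock contest, whose known uniqueness properties rely on convex costs.

The restriction need not reduce effort. Take $X=(0,1]$, costs $c_i(x)=x$, and $q(x,y)=x^r/(x^r+y^r)$ with $0<r\le2$. Against opponents with a common effort $y$, effort $x$ yields $\frac2n\big(q(x,y)-\frac n2x\big)$. After rescaling efforts by $n/2$, this is the two-player Tullock contest, in which $(r/4,r/4)$ is a strict equilibrium \citep[see][Section~4]{SW}. Hence the unique CCE has $a_i=r/(2n)$, and total effort is $r/2$. At $r=2$, total effort equals the value of the prize, for any number of contestants.

\section{Extensions}\label{sec:ext}

\paragraph{Stronger intermediaries.}
An intermediary that can punish sustains any distribution that gives each player at least her maximin payoff. For this set, passing to marginals adds no new games. The proof of Proposition~3.1 in \citet{SW} compares only product distributions, so it shows that unique marginals must be pure. Pure marginals determine the joint distribution, and their Theorem~3.1 then applies.

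\paragraph{Correlated equilibria.}
Theorem~\ref{th:main} does not extend to correlated equilibria, in which players may deviate after seeing their recommended actions. Let players $1$, $2$, and $4$ choose $x_1,x_2,x_4\in\{-1,1\}$, and let player $3$ choose $(y,z)\in\{-1,1\}^2$. The utilities are
\[
u_1=x_1(x_2yz-z),\qquad u_2=-x_2(x_1yz+y),\qquad u_3=x_2y+x_1z+x_4yz,\qquad u_4=-x_4yz .
\]
They sum to zero, and uniform play gives a player zero whatever the others do. So in a correlated equilibrium, every action yields zero conditional on every recommendation.

For player $3$, this means that $x_1$, $x_2$, and $x_4$ have mean zero conditional on $(y,z)$. The conditions for the other players then give $\E[z]=\E[y]=\E[yz]=0$. Thus all correlated equilibria have uniform marginals, although the game has a three-way interaction. As Theorem~\ref{th:main} requires, CCE marginals are not unique: the distribution with density $1+\frac12(z+x_2yz)$ relative to the uniform one is a CCE with $\E[z]=\frac12$. The example also shows that \eqref{eq:H} alone is not enough in Lemma~\ref{lm:rigid}.

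\paragraph{Continua of equilibria.}
A game with no isolated equilibrium can collapse without being polymatrix. Let players $1$ and $2$ play matching pennies with actions $x_1,x_2\in\{-1,1\}$, and add a spectator with utility $x_1x_2x_3$. In every CCE, the first two marginals are uniform. Together with any marginal of the spectator, they form a Nash equilibrium. By Theorem~\ref{th:costs}, this example is destroyed by arbitrarily small costs.

We have not classified such degenerate games, or the games whose correlated equilibria have unique marginals. The dimension count behind Theorem~\ref{th:main} also uses finiteness, so for infinite games we have only the results of Section~\ref{sec:costs}.

\appendix

\section{Proof of Lemma~\ref{lm:learning}}\label{app:learning}

Along a no-regret path, every limit point of the empirical distribution of action profiles is a CCE. So (a) implies (b) and (c).

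For the converses, take two CCE $\mu$ and $\mu'$. Draw profiles independently, from $\mu$ and $\mu'$ in alternating blocks, where block $k$ is $k$ times as long as all earlier blocks together. By the strong law of large numbers, almost surely the difference between the empirical distribution and the average of the distributions used so far tends to zero. That average lies between $\mu$ and $\mu'$ and so is a CCE. We obtain a no-regret path whose empirical distribution has both $\mu$ and $\mu'$ as limit points.

Under (b), it follows that $\mu$ and $\mu'$ have the same marginals. Under (c), it follows that the set of CCE marginals coincides with the set of Nash equilibria. This set is convex and has an isolated point, so it is a singleton. \qed

\section{Proof of Corollary~\ref{cor:support}}\label{app:support}

Suppose that all CCE of some game have marginals $\sigma$. Theorem~\ref{th:main} gives a zero-sum polymatrix game $(w_{ij})$ on $S$ whose only equilibrium is $\sigma$. Let $Y_i$ be the space of vectors in $\R^{S_i}$ with coordinate sum zero, so that $\dim Y_i=m_i$. Extend each $w_{ij}$ bilinearly, and define a form on $Y=\bigoplus_iY_i$ by
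\[
B(\xi,\eta)=\sum_i\sum_{j\ne i}w_{ij}(\xi_i,\eta_j).
\]
It is skew-symmetric. If $B(\cdot,\eta)=0$ for some $\eta\ne0$, then every player remains indifferent on $S_i$ at $\sigma+\varepsilon\eta$, which is a second equilibrium for small $\varepsilon$. So $B$ is nondegenerate, and $\dim Y$ is even. Since $B$ vanishes on $Y_i\times Y_i$, we also have $\dim Y_i\le\frac12\dim Y$.

Conversely, suppose that the two conditions hold, and let $m=\sum_im_i$. For each $i$, choose a basis of the functions on $S_i$ with mean zero under $\sigma_i$, and extend these functions by zero to $A_i$. List all $m$ functions player by player, and pair the function in position $\ell\le m/2$ with the one in position $\ell+m/2$. Since $m_i\le m/2$, paired functions belong to different players.

Start from zero utilities. For each pair $(\phi,\psi)$, belonging to players $i$ and $j$, add $\phi(a_i)\psi(a_j)$ to $v_i$ and subtract it from $v_j$. Finally, subtract $1$ from $v_i$ whenever $a_i\notin S_i$. Then $v_i(\sigma_i,a_{-i})=0$, total payoff is negative outside $S$, and the restriction to $S$ is a zero-sum polymatrix game.

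In an equilibrium $\tau$ of the restriction, each player receives at least zero, and hence exactly zero. The actions in $S_i$ then yield at most zero and average to zero under $\sigma_i$, so they all yield zero. By linear independence, every basis function has mean zero under $\tau$. Hence $\tau=\sigma$, and Lemma~\ref{lm:suff} applies. \qed

\section{Proof of Theorem~\ref{th:contest}}\label{app:contest}

\emph{(a) implies (b).} In a round robin, any two profiles $a$ and $a^*$ satisfy
\[
\sum_i\big(u_i(a)-u_i(a_i^*,a_{-i})\big)=\sum_i\big(u_i(a_i,a_{-i}^*)-u_i(a^*)\big).
\]
The cost terms agree, and the remaining terms agree because $q(x,y)+q(y,x)=1$. If $a^*$ is a strict equilibrium, the right side is negative for all $a\ne a^*$. So under any distribution other than the point mass at $a^*$, some player gains by switching to $a_i^*$.

\emph{(b) implies (c).} Every Nash equilibrium is a CCE.

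\emph{(c) implies (a).} Fix efforts $x>y$ and efforts $z=(z_3,\dots,z_n)$ of the players other than $1$ and $2$. Let $\Delta(t)=p(x;t,z)-p(y;t,z)$, and suppose that $\Delta(x)\ne\Delta(y)$. Give players $1$ and $2$ cost $0$ at $y$, cost $\kappa=\frac12(\Delta(x)+\Delta(y))$ at $x$, and cost $3$ elsewhere. Give each other player $k$ cost $0$ at $z_k$ and cost $3$ elsewhere.

If $\Delta(x)>\Delta(y)$, then $(x,x,z)$ and $(y,y,z)$ are strict equilibria. If $\Delta(x)<\Delta(y)$, then $(x,y,z)$ and $(y,x,z)$ are strict equilibria. Either case contradicts (c).

When shares are strictly increasing in own effort, $\kappa>0$, and the same profiles are strict equilibria under nondecreasing costs. Players $1$ and $2$ pay $0$ up to $y$, pay $\kappa$ on $(y,x]$, and pay $3$ above $x$. Player $k$ pays $0$ up to $z_k$ and $3$ above it.

We conclude that $\Delta(x)=\Delta(y)$. That is, for all $x$, $y$, and $z$,
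\begin{equation}\label{eq:sym}
p(x;y,z)+p(y;x,z)=p(x;x,z)+p(y;y,z).
\end{equation}
Fix an effort $e$, and let
\[
C(x,y;z)=p(x;y,z)-p(x;e,z)-p(e;y,z)+p(e;e,z).
\]
Applying \eqref{eq:sym} to the pairs $(x,y)$, $(x,e)$, and $(y,e)$ gives $C(x,y;z)=-C(y,x;z)$.

We claim that $C$ does not depend on $z$. For $n\ge3$, write $z=(t,z')$ and set $\Theta(x,y,t)=C(x,y;t,z')-C(x,y;e,z')$. This function is antisymmetric in its first two arguments. By anonymity, it is symmetric in its last two. Hence
\[
\Theta(x,y,t)=-\Theta(y,t,x)=\Theta(t,x,y)=-\Theta(x,y,t),
\]
so $\Theta=0$. Since $C$ is symmetric in the coordinates of $z$, the claim follows.

As in \eqref{eq:telescope}, we obtain
\[
p_i(a)=p(e;a_{-i})+\alpha(a_i)+\sum_{j\ne i}C(a_i,a_j),\qquad\text{where}\qquad\alpha(x)=p(x;e,\dots,e)-\frac1n .
\]
Define
\[
\psi(x,y)=C(x,y)+\frac{\alpha(x)-\alpha(y)}{n-1},\qquad
\beta(a_{-i})=p(e;a_{-i})-\frac1n+\frac1{n-1}\sum_{j\ne i}\alpha(a_j).
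\]
Then $\psi$ is antisymmetric, $\beta$ is symmetric, and $p_i(a)=\frac1n+\sum_{j\ne i}\psi(a_i,a_j)+\beta(a_{-i})$. Since the shares sum to one, $\sum_i\beta(a_{-i})=0$ for every $a$.

This forces $\beta=0$, by induction on the number $k\le n-1$ of arguments that differ from $e$. Take such a list of arguments and append $e$ to form a profile $a$. The sum $\sum_i\beta(a_{-i})$ consists of $n-k\ge1$ copies of the value in question and $k$ terms that vanish by the induction hypothesis.

Finally, set $q=\frac12+\frac{n(n-1)}2\psi$. Then $q(x,y)+q(y,x)=1$, and $p_i$ has the round-robin form. Moreover, $q(x,y)=\frac n2\,p(x;y,\dots,y)\ge0$. \qed

\end{document}
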